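\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fL}{\mathfrak{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the $2$-adic lower bound for quadratic twists of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11F67, 11G05, 11G40.}

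\begin{abstract}
We give a short proof of Zhai's lower bound for the $2$-adic valuation of the central $L$-values of the quadratic twists of an elliptic curve over $\BQ$. In place of the usual inductions on the number of twisting primes, we use one closed formula for the twisted $L$-value, in which the required power of $2$ divides each term. The same formula gives, in a few lines, the accompanying non-vanishing theorems of Zhai and Cai--Li--Zhai.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\BQ$ with conductor $C$, minimal discriminant $\Delta_E$, N\'eron differential $\omega_E$ and Tamagawa factors $c_\ell(E)$. Put $c_\infty(E)=\int_{E(\BR)}|\omega_E|$, which is the least positive real period multiplied by the number of components of $E(\BR)$. When $L(E,1)\neq0$, the exact formula of Birch and Swinnerton-Dyer reads
\begin{equation}\label{bsd}
\frac{L(E,1)}{c_\infty(E)}=\frac{|\Sha(E)|\prod_\ell c_\ell(E)}{|E(\BQ)_{\mathrm{tor}}|^2}.
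\end{equation}
In a family of quadratic twists the torsion is bounded, while each new odd prime of bad reduction brings a Tamagawa factor $1$, $2$ or $4$. The left-hand side should therefore gain a factor $2$ for each new Tamagawa factor which is even. The purpose of this paper is to make these factors of $2$ visible in an explicit formula.

Throughout, $M\neq1$ is a square-free integer of either sign with $M\equiv1 \pmod 4$ and $(M,C)=1$. We put $m=|M|$, and denote by $E^{(M)}$ the quadratic twist of $E$ attached to $\BQ(\sqrt M)$. The letter $q$ stands for a prime, $r(n)$ is the number of prime factors of $n$, and $\ord_2$ is the usual $2$-adic valuation, with $\ord_2(0)=\infty$. Set
$$
t_E(M)=\#\{q\mid M \ :\ c_q(E^{(M)})\text{ is even}\}.
$$
By the modularity theorem \cite{Wiles}\cite{BCDT}, $E$ corresponds to a newform $f=\sum a_ne^{2\pi inz}$ of weight $2$ and level $C$. The curve is called optimal if it has a parametrisation $\varphi\colon X_0(C)\to E$ over $\BQ$ which factors through no isogeny of degree greater than $1$. Its Manin constant $\nu_E$ is then defined by $\varphi^*\omega_E=\nu_E\cdot2\pi if(z)\,dz$, and we choose signs so that $\nu_E>0$. Our aim is to reprove the main theorem of \cite{Zhai}.

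\begin{thm}[Zhai {\cite[Theorem 1.1]{Zhai}}]\label{ThmLower}
If $E$ is optimal, then for every $M$ as above,
$$
\ord_2\bigl(L(E^{(M)},1)/c_\infty(E^{(M)})\bigr)\ \geq\ t_E(M)-1-\ord_2(\nu_E).
$$
\end{thm}

Bounds of this kind go back to Zhao \cite{Zhao} for the congruent number curves, and to Coates--Kim--Liang--Zhao \cite{CKLZ} for more general curves with complex multiplication. In Zhao's method one adds up the imprimitive $L$-values attached to all the divisors of $m$, shows that the total is highly divisible by $2$, and isolates the primitive term by induction on $r(m)$. Cai--Li--Zhai \cite{CLZ} and Zhai \cite{Zhai} carried this out with modular symbols. The proof of Theorem \ref{ThmLower} in \cite{Zhai} rests on three inductions. The first relates $L(E,1)$ to the sums attached to the trivial character \cite[Lemma 2.1]{CLZ}. The second bounds these sums, in two cases according to the parity of $|E(\BQ)_{\mathrm{tor}}|$. The third is Zhao's induction, with one integrality statement for even characters and another for odd ones. Adachi--Nomoto--Shii \cite{ANS} simplified the bookkeeping by separating the plus and minus modular symbols, and obtained related bounds which also allow characters of conductor $4m$; they too use Zhao's induction. Much deeper methods have recently gone further. Burungale--Tian \cite{BT} use Beilinson--Kato elements to account for the whole of the new Tamagawa factors, up to a constant, for suitable twists of curves with $\BQ(E[2])/\BQ$ abelian, and a proof of the $2$-part of \eqref{bsd} has been announced in \cite{OpenAI}. None of these results is used below.

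Our proof has no induction, and involves no twist other than $E^{(M)}$. For $n\mid m$, let $Q_n$ be the set of all squares in the ring $\BZ/n\BZ$, \emph{including the non-invertible ones}, and put
$$
P_n=\sum_{j\in Q_n}2\pi i\int_0^{j/n}f(z)\,dz,\qquad N_n=\prod_{q\mid n}(q+1-a_q)=\prod_{q\mid n}|E(\BF_q)|.
$$
Each $P_n$ lies in the period lattice of $f$. We take $\sqrt M=i\sqrt m$ when $M<0$.

\begin{thm}\label{ThmFormula}
We have
\begin{equation}\label{formula}
\sqrt M\,L(E^{(M)},1)=N_m\,L(E,1)+\sum_{dn=m}(-1)^{r(d)}\,2^{r(n)}a_d\,P_n .
\end{equation}
\end{thm}

The lower bound can be read off from \eqref{formula}. Indeed, the primes counted by $t_E(M)$ are those with $a_q$ even, and such a prime contributes a factor $2$ to $2^{r(n)}a_d$ whether it divides $n$ or $d$. The formula itself comes from one observation: the Legendre symbol modulo $q$ is twice the characteristic function of $Q_q$, minus the multiplicity with which the Hecke operator $T_q$ sends $0$ to $k/q$.

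The idea of passing between quadratic characters and sums over squares belongs to Zhao's method, and sums of modular symbols over the invertible squares occur in \cite[\S3]{CLZ} and \cite[\S3.3]{Zhai}. There a sum over squares is expanded in characters. Here the character is expanded in sums over squares, so that nothing is left to solve for. The formula \eqref{formula} appears to be new, although congruences between twisted and untwisted $L$-values coming from the Hecke relations are well known; see Fearnley--Kisilevsky--Kuwata \cite{FKK} for characters of odd prime order.

When the first term on the right of \eqref{formula} has the smallest valuation, we obtain an equality. This gives the following non-vanishing result, whose case $\varepsilon=1$ shows that Theorem \ref{ThmLower} is sharp.

\begin{thm}\label{ThmNonvanishing}
Let $E$ be optimal, and let $\varepsilon\in\{0,1\}$. Suppose that
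\begin{enumerate}
\item $\ord_2(L(E,1)/c_\infty(E))=-\varepsilon-\ord_2(\nu_E)$;
\item $\ord_2(N_q)=\varepsilon$ for every $q\mid M$;
\item either $\Delta_E<0$, or every $q\mid M$ is congruent to $1$ modulo $4$.
\end{enumerate}
Then $L(E^{(M)},1)\neq0$, and
$$
\ord_2\bigl(L(E^{(M)},1)/c_\infty(E^{(M)})\bigr)=\varepsilon\,(r(m)-1)-\ord_2(\nu_E).
$$
\end{thm}

Taking $2^\varepsilon=|E(\BQ)[2]|$, we recover the assertions about $L$-values in \cite[Theorems 1.4 and 5.2]{Zhai} and \cite[Theorem 1.1]{CLZ}; the case without rational $2$-torsion goes back to \cite{Zhai1}. Theorem \ref{ThmFormula} is proved in Section 2, Theorem \ref{ThmLower} in Section 3, and Theorem \ref{ThmNonvanishing} in Section 4.

\medskip

\section{A formula from modular symbols}

In this section we recall the classical facts which we need, and then prove Theorem \ref{ThmFormula}.

\subsection{Modular symbols}
For $x\in\BQ$, put
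$$
\lambda(x)=2\pi i\int_{i\infty}^xf(z)\,dz .
$$
Then $\lambda(x+1)=\lambda(x)$, $\lambda(-x)=\overline{\lambda(x)}$ and $\lambda(0)=L(E,1)$. For $(d,C)=1$, the equation $T_df=a_df$ says that $a_df(z)=\sum_{uv=d}\sum_{h \bmod v}\frac uv f(\frac{uz+h}{v})$. Integrating from $i\infty$ to $x$, we get the Hecke relation
\begin{equation}\label{hecke}
a_d\,\lambda(x)=\sum_{uv=d}\ \sum_{h\bmod v}\lambda\Bigl(\frac{ux+h}{v}\Bigr).
\end{equation}
Write $\chi_n$ for the Jacobi symbol modulo $n$. Then $\chi_m$ is the character of $\BQ(\sqrt M)$, its Gauss sum is $\sqrt M$, and $L(E^{(M)},s)=\sum\chi_m(n)a_nn^{-s}$ because $(M,C)=1$. Birch's formula \cite[Chapter I, (8.6)]{MTT} therefore takes the form
\begin{equation}\label{birch}
\sqrt M\,L(E^{(M)},1)=\sum_{k\bmod m}\chi_m(k)\,\lambda(k/m).
\end{equation}

\subsection{Periods}
For an elliptic curve $A/\BQ$, let $\fL_A$ be the period lattice of $\omega_A$. For suitable $\Omega^\pm>0$ it has the basis $\Omega^+,\,i\Omega^-$ if $\Delta_A>0$, and the basis $\Omega^+,\,(\Omega^++i\Omega^-)/2$ if $\Delta_A<0$. In both cases
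\begin{equation}\label{realpart}
2\re\fL_A=c_\infty(A)\,\BZ,
\end{equation}
a convenient way to treat the two shapes together which is also used in \cite[\S2]{WW}. For $E$ optimal, put $\Lambda=\nu_E^{-1}\fL_E$, and define $c^+,c^->0$ by
$$
2\re\Lambda=c^+\BZ,\qquad 2\im\Lambda=c^-\BZ .
$$
If $(n,C)=1$, the cusp $j/n$ is $\Gamma_0(C)$-equivalent to $0$, so a path joining them maps to a loop on $E$. Hence $\lambda(j/n)-\lambda(0)\in\Lambda$, and in particular $P_n\in\Lambda$. For $q\mid m$, take $d=q$ and $x=0$ in \eqref{hecke}, and pair $h$ with $-h$. This gives Manin's relation \cite{Manin}
\begin{equation}\label{manin}
N_q\,L(E,1)=-\sum_{h=1}^{(q-1)/2}2\re\bigl(\lambda(h/q)-\lambda(0)\bigr)\ \in\ c^+\BZ .
\end{equation}

\subsection{Sums over squares}
Let $s_n(k)$ be $1$ if $k$ is a square modulo $n$, and $0$ otherwise. Let $\tau_d(k)$ be the number of positive common divisors of $k$ and $d$.

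\begin{proof}[Proof of Theorem \ref{ThmFormula}]
For an odd prime $q$ we have
$$
\chi_q(k)=2s_q(k)-\tau_q(k),
$$
since the right-hand side is $2-2$, $2-1$ or $0-1$ according as $k$ is zero, a non-zero square or a non-square modulo $q$. Multiplying over $q\mid m$, we get
\begin{equation}\label{expand}
\chi_m(k)=\sum_{dn=m}(-1)^{r(d)}\,2^{r(n)}\,\tau_d(k)\,s_n(k).
\end{equation}

Fix a factorisation $m=dn$. By \eqref{hecke},
\begin{equation}\label{key}
a_d\sum_{j\in Q_n}\lambda(j/n)=\sum_{uv=d}\ \sum_{j\in Q_n}\ \sum_{h\bmod v}\lambda\Bigl(\frac{u(uj+hn)}{m}\Bigr)=\sum_{k\bmod m}\tau_d(k)\,s_n(k)\,\lambda(k/m).
\end{equation}
To see the second equality, fix $u$ and $v$, and note that $(u,n)=1$. For $0\leq j<n$ and $0\leq h<v$, the integers $uj+hn$ represent each class modulo $vn$ once. So $k=u(uj+hn)$ represents each multiple of $u$ modulo $m$ once. Since $k\equiv u^2j\pmod n$, the condition $j\in Q_n$ is equivalent to $s_n(k)=1$. Thus each $k$ with $s_n(k)=1$ is counted once for every common divisor $u$ of $k$ and $d$, as claimed.

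Substituting \eqref{expand} into \eqref{birch} and applying \eqref{key}, we obtain
$$
\sqrt M\,L(E^{(M)},1)=\sum_{dn=m}(-1)^{r(d)}\,2^{r(n)}a_d\sum_{j\in Q_n}\lambda(j/n).
$$
The inner sum equals $P_n+|Q_n|\,L(E,1)$, and $2^{r(n)}|Q_n|=\prod_{q\mid n}(q+1)$. As $a_d=\prod_{q\mid d}a_q$, the total coefficient of $L(E,1)$ is $\prod_{q\mid m}(q+1-a_q)=N_m$.
\end{proof}

\medskip

\section{Lower bound}

To deduce Theorem \ref{ThmLower}, it only remains to express $t_E(M)$ and $c_\infty(E^{(M)})$ in terms of $E$. This is standard (see Pal \cite{Pal} for the exact period relation), and we include the proof for completeness.

\begin{lem}\label{LemTwist}
Let $E$ be optimal.

\textup{(i)} For $q\mid M$, the integers $c_q(E^{(M)})$, $N_q$ and $a_q$ have the same parity.

\textup{(ii)} We have $c_\infty(E^{(M)})=\eta\,\nu_E\,c^\pm/\sqrt m$, where $\pm$ is the sign of $M$, and $\eta\in\BQ$ satisfies $\ord_2(\eta)=0$.
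\end{lem}

\begin{proof}
(i) Over $\BZ_q$, write $E$ as $y^2=g(x)$, with $g$ a monic cubic which is separable modulo $q$. Then $E^{(M)}$ is $y^2=M^3g(x/M)$. By Step 6 of Tate's algorithm \cite[IV.9]{Silverman}, it has type $I_0^*$, and $c_q(E^{(M)})$ is one more than the number of roots of $g$ in $\BF_q$. Hence $c_q(E^{(M)})=|E(\BF_q)[2]|$, which is even if and only if $N_q=q+1-a_q$ is even.

(ii) The twisting isomorphism $\psi\colon E^{(M)}\to E$ is defined over $\BQ(\sqrt M)$, and its conjugate is $-\psi$. Therefore $\omega_{E^{(M)}}=(\eta/\sqrt M)\,\psi^*\omega_E$ with $\eta\in\BQ^\times$, and we may assume $\eta>0$. Now $\BQ(\sqrt M)$ is unramified at $2$, and N\'eron models commute with \'etale base change \cite[\S1.2, Proposition 2]{BLR}. So $\omega_{E^{(M)}}$ and $\psi^*\omega_E$ are both N\'eron differentials at the primes above $2$, whence $\ord_2(\eta)=0$. Finally, apply \eqref{realpart} to $\fL_{E^{(M)}}=\eta\,\nu_E\,\Lambda/\sqrt M$.
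\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLower}]
Put $t=t_E(M)$. By Lemma \ref{LemTwist}(i), there are $t$ primes $q\mid m$ for which $a_q$ and $N_q$ are even. If $m=dn$, each of them divides $d$ or $n$, so $2^t$ divides $2^{r(n)}a_d$. Thus \eqref{formula} gives
\begin{equation}\label{congruence}
\sqrt M\,L(E^{(M)},1)\equiv N_m\,L(E,1)\pmod{2^t\Lambda}.
\end{equation}
Choose any prime $q\mid m$. By \eqref{manin}, the real number $N_mL(E,1)$ lies in $N_{m/q}\,c^+\BZ\subseteq2^{t-1}c^+\BZ$. Taking the real part of \eqref{congruence} if $M>0$, and the imaginary part if $M<0$, we find that
$$
\sqrt m\,L(E^{(M)},1)\in2^{t-1}c^\pm\,\BZ .
$$
The theorem follows on dividing by $\sqrt m\,c_\infty(E^{(M)})=\eta\,\nu_E\,c^\pm$.
\end{proof}

\begin{remark}
Optimality served only to define $\nu_E$. The proof applies unchanged to any elliptic curve $E/\BQ$ and any non-constant map $\varphi\colon X_0(C)\to E$ over $\BQ$, with the Manin constant of $\varphi$ in place of $\nu_E$.
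\end{remark}

\medskip

\section{Non-vanishing}

We now look at \eqref{formula} more closely to find the exact valuation. This section is not needed for Theorem \ref{ThmLower}.

\begin{proof}[Proof of Theorem \ref{ThmNonvanishing}]
Put $w=\varepsilon\,(r(m)-1)$. By \eqref{realpart} we have $c^+=c_\infty(E)/\nu_E$. Hypotheses (1) and (2), together with \eqref{manin}, therefore show that $N_mL(E,1)=2^wb\,c^+$ for an odd integer $b$.

In \eqref{formula} we have $P_1=0$. For $n>1$, the coefficient $2^{r(n)}a_d$ is even, and it is divisible by $2^{r(m)}$ if $\varepsilon=1$. In either case it is divisible by $2^{w+1}$. So the sum in \eqref{formula} equals $2^{w+1}P$, where $P$ is an integral linear combination of the $P_n$. Writing $2P=xc^++iyc^-$ with $x,y\in\BZ$, we obtain
\begin{equation}\label{exact}
\sqrt M\,L(E^{(M)},1)=2^w\bigl((b+x)\,c^++iy\,c^-\bigr).
\end{equation}

We claim that $x\equiv y\pmod2$. If $\Delta_E<0$, this holds because $\Lambda$ has the basis $c^+,\,(c^++ic^-)/2$. If every $q\mid m$ is congruent to $1$ modulo $4$, then $Q_n=-Q_n$ for all $n\mid m$. Pairing $j$ with $-j$ gives $P_n\in c^+\BZ$, so that $x$ is even and $y=0$.

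Hence $b+x$ and $y$ have opposite parity. If $M>0$, the left-hand side of \eqref{exact} is real, so $y=0$ and $b+x$ is odd. If $M<0$, it is purely imaginary, so $b+x=0$ and $y$ is odd. In both cases $\sqrt m\,L(E^{(M)},1)$ is an odd multiple of $2^wc^\pm$, and Lemma \ref{LemTwist}(ii) finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANS} T. Adachi, K. Nomoto, R. Shii, \emph{The $2$-adic valuations of the algebraic central $L$-values for quadratic twists of weight $2$ newforms}, arXiv:2403.11474.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem{BCDT} C. Breuil, B. Conrad, F. Diamond, R. Taylor, \emph{On the modularity of elliptic curves over $\BQ$: wild $3$-adic exercises}, J. Amer. Math. Soc. 14 (2001), 843--939.

\bibitem{BT} A. Burungale, Y. Tian, \emph{A rank-zero $2$-converse to the Gross--Zagier and Kolyvagin theorem for elliptic curves with abelian two-division field}, arXiv:2611.11566.

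\bibitem{CLZ} L. Cai, C. Li, S. Zhai, \emph{On the $2$-part of the Birch and Swinnerton-Dyer conjecture for quadratic twists of elliptic curves}, J. Lond. Math. Soc. (2) 101 (2020), 714--734.

\bibitem{CKLZ} J. Coates, M. Kim, Z. Liang, C. Zhao, \emph{On the $2$-part of the Birch--Swinnerton-Dyer conjecture for elliptic curves with complex multiplication}, M\"unster J. Math. 7 (2014), 83--103.

\bibitem{FKK} J. Fearnley, H. Kisilevsky, M. Kuwata, \emph{Vanishing and non-vanishing Dirichlet twists of $L$-functions of elliptic curves}, J. Lond. Math. Soc. (2) 86 (2012), 539--557.

\bibitem{Manin} Ju. I. Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 19--66.

\bibitem{MTT} B. Mazur, J. Tate, J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986), 1--48.

\bibitem{OpenAI} OpenAI, \emph{The two-primary Birch--Swinnerton-Dyer formula in Selmer corank at most one}, preprint, September 2026, \texttt{github.com/openai/math}.

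\bibitem{Pal} V. Pal, \emph{Periods of quadratic twists of elliptic curves}, Proc. Amer. Math. Soc. 140 (2012), 1513--1525.

\bibitem{Silverman} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math. 151, Springer, 1994.

\bibitem{WW} H. Wiersema, C. Wuthrich, \emph{Integrality of twisted $L$-values of elliptic curves}, arXiv:2004.05492.

\bibitem{Wiles} A. Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. (2) 141 (1995), 443--551.

\bibitem{Zhai1} S. Zhai, \emph{Non-vanishing theorems for quadratic twists of elliptic curves}, Asian J. Math. 20 (2016), 475--502.

\bibitem{Zhai} S. Zhai, \emph{The Birch--Swinnerton-Dyer exact formula for quadratic twists of elliptic curves}, arXiv:2102.11798.

\bibitem{Zhao} C. Zhao, \emph{A criterion for elliptic curves with lowest $2$-power in $L(1)$}, Math. Proc. Cambridge Philos. Soc. 121 (1997), 385--400.

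\end{thebibliography}

\end{document}
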